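\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Monopole recycling in doped superlattices:\\ existence of the oscillations and their voltage tuning law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current oscillations due to monopole recycling are proved to exist in the discrete drift model of a doped superlattice. Their period is obtained as an explicit function of the voltage, with an error bound. The result applies to long, weakly doped samples whose drift velocity has steep rising branches. The shape of the falling branch and the bias inside the plateau are arbitrary. The limiting period is a concave function of the voltage, so that the frequency first falls, passes through a single minimum, and then rises. Above a critical bias in the lower half of the plateau, the frequency is inversely proportional to the voltage remaining to the end of the plateau, while the mean current stays constant. Within the model, the tuning ratio on a single plateau can be made arbitrarily large.
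\end{abstract}
\maketitle

\section{Introduction}

Negative differential velocity (NDV) has been used to generate microwaves since the work of Gunn \cite{Gunn}. In a bulk diode the frequency is largely fixed by the transit time. Weakly coupled superlattices (SLs) offer more freedom. Kastrup {\em et al.} \cite{Kastrup} observed current oscillations in GaAs-AlAs SLs whose frequency falls with the voltage in one sample, is almost constant in another, and passes through a minimum in a third. They explained the oscillations, for most biases, by the repeated creation and motion of a charge accumulation layer (monopole) in the discrete drift model \cite{Bonilla94}.

The theory of these oscillations, reviewed in Refs.~\cite{WackerRev,BonillaGrahn}, consists of three kinds of results:
\begin{itemize}
\item The period has been estimated from the distance that a monopole travels, its mean velocity, and its formation time \cite{Kastrup,Sanchez}. The mean velocity is left undetermined. The estimate suggests that in a long SL the frequency rises with the voltage, and it attributes a falling frequency to the formation time.

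\item The stationary states and their stability have been analyzed \cite{Wacker}, and the oscillatory branches have been followed by numerical continuation and bifurcation methods \cite{Moscoso}.

\item Large oscillations have been described through the motion of domain walls. The closest work to ours is that of Bonilla, Kindelan, Moscoso, and Venakides \cite{BKMV}, who treat the continuum limit for a general velocity curve by matched asymptotic expansions. Their description is formal, and the selection of the wall profiles relies in part on simulations. Later work dealt with single walls in the discrete system \cite{Carpio} and with reduced models for several walls \cite{Amann}.
\end{itemize}
To our knowledge, the existence of a large-amplitude recycling oscillation has not been proved for this model. One difficulty is that during most of the cycle an entire domain lies on the NDV branch, where small inhomogeneities are amplified by a factor exponential in the sample length.

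In this paper we give such a proof, directly for the discrete equations, when the rising branches of the velocity curve are steep. We obtain the period with an error bound and determine the shape of the tuning curve for every falling branch. In particular, the frequency falls at the beginning of the plateau even when the formation time is negligible. The work is entirely analytical.

\section{Model and results}

\subsection{Discrete drift model}

Consider $N$ periods of length $d$, with doping density $N_D$ and permittivity $\epsilon_s$. Let the drift velocity have a peak $v_M$ at the field $F_M$ and its next minimum at $F_m$. We write the field in period $i$ as $F_M+(F_m-F_M)E_i$ and set
\[
\nu=\frac{eN_Dd}{\epsilon_s(F_m-F_M)} .
\]
Densities, velocities, current densities, and times are measured in units of $N_D$, $v_M$, $eN_Dv_M$, and $d/(\nu v_M)$. The model of Ref.~\cite{Kastrup} then reads
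\begin{gather}
\dot E_i+v(E_i)\,n_i=I,\qquad i=1,\dots,N,\label{ampere}\\
n_1=1+c,\qquad n_i=1+\frac{E_i-E_{i-1}}{\nu}\quad(i\ge2),\label{poisson}\\
\frac1N\sum_{i=1}^N E_i=\phi .\label{bias}
\end{gather}
Hence $I=N^{-1}\sum v(E_i)n_i$. Well $i$ lies at $x_i=i\nu$. The sample length is $L=N\nu$, which is also the transit time at the peak velocity. We take $0<c\le1$. The plateau corresponds to $0<\phi<1$, and we put $\psi=1-\phi$.

The velocity is a Lipschitz function with the following properties:
\begin{itemize}
\item On $[0,1]$ it is $C^2$, with $v(0)=1$, $v(1)=v_m>0$, and $v'\le-b<0$.
\item It rises from $v_m/2$ to $1$ on an interval ending at $E=0$, and from $v_m$ to $2$ on an interval starting at $E=1$. On both intervals its slope is at least $K$.
\end{itemize}
Our small parameter is
\begin{equation}
\varepsilon=\frac1\lambda+\frac{1+|\ln c|}{L},\qquad \lambda=\min(\nu^{-1/2},K^{1/2}).\label{eps}
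\end{equation}
No further relation among $\nu$, $K$, $L$, and $c$ is required.

\subsection{Period of the oscillation}

Let $G(E)=\int_0^E dE'/v(E')$. The harmonic mean of $v$ between two fields is
\[
H(E,E')=\frac{E'-E}{G(E')-G(E)} .
\]
It is the wall velocity given by the equal-area rule \cite{BKMV}. For $0\le u\le1$ we define $U(u)=H(0,u)$ and $W(u)=H(u,1)$. Both functions are Lipschitz and decreasing, and $U\ge v\ge W$.

The limiting cycle is described in the variables $s=t/L$ and $y=x/L$. It starts from a step, with field $0$ for $y<\psi$ and $1$ for $y>\psi$. A new wall $y_1$ leaves the injecting contact while the old wall $y_2$ moves on. The profile $\bar E(y,s)$ equals $0$ behind the new wall, $\bar u$ between the walls, and $1$ beyond the old wall, where
\begin{equation}
\frac{dy_1}{ds}=U(\bar u),\qquad \frac{dy_2}{ds}=W(\bar u),\qquad
\bar u=\frac{\hat y-\psi}{\hat y-y_1}.\label{walls}
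\end{equation}
Here $\hat y=\min(y_2,1)$, $y_1(0)=0$, and $y_2(0)=\psi$. The last relation is the bias condition. At the time $T$ at which $y_1=\psi$, we have $\bar u=1$ and the step is restored. We continue $\bar E$ periodically in $s$.

Equations (\ref{walls}) are the steep-branch form of Eqs.~(4.34)--(4.37) of Ref.~\cite{BKMV}. That paper also reduces the wall position to a quadrature and identifies the critical bias $\phi_d$ below. What is new here is the proof that the discrete model follows these equations, and the resulting properties of the tuning curve.

As long as $y_2<1$, the width $D=y_2-y_1$ satisfies $y_2=\psi+\bar uD$. Therefore $dD/ds=W-U$ and $D\,d\bar u/ds=P(\bar u)$. It follows that $D=\psi\Delta(\bar u)$, where
\[
P(u)=uU+(1-u)W,\qquad \Delta(u)=\exp\Big[-\int_0^u\frac{U-W}{P}\,du'\Big].
\]
Since $(u\Delta)'=\Delta W/P>0$, the old wall leaves the sample before the cycle ends precisely when
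\[
\phi<\phi_d=\frac{\Delta(1)}{1+\Delta(1)} .
\]
Note that $\phi_d<1/2$. The wall leaves at the field $u_e$ given by $u_e\Delta(u_e)=\phi/\psi$, and afterwards $y_1=1-\phi/\bar u$. Setting $u_e=1$ for $\phi\ge\phi_d$, we obtain in all cases
\begin{equation}
T(\phi)=(1-\phi)\int_0^{u_e}\frac{\Delta(u)}{P(u)}\,du+\phi\int_{u_e}^1\frac{du}{u^2U(u)} .\label{period}
\end{equation}
The charge per cycle, $Q(\phi)=\int_0^Tv(\bar u)\,ds$, is given by the same formula with a factor $v(u)$ in both integrands. Throughout the cycle,
\begin{equation}
\hat y-y_1\ge4p\equiv\min[\phi,\psi\Delta(1)],\qquad d\bar u/ds\ge\phi v_m .\label{width}
\end{equation}

To state the main result, let $\Omega$ be the invariant set of nondecreasing profiles defined in Sec.~\ref{sec:bounds}. The profiles with a flat low-field domain extending to well $j$ form the set
\[
{\cal C}_j=\{E\in\Omega:\ E_j\le0,\ \ E_j-E_i\le e^{-2\lambda x_i}\ \text{for } i\le j\}.
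\]
For $x_j\le\psi L$ this is a compact convex set. It contains the step profile that vanishes up to well $j$.

\medskip\noindent{\bf Theorem.} {\em Fix $v$ on $[0,1]$ and a closed interval of biases in $(0,1)$. There are positive constants $C$, $\varepsilon_0$, $\delta_0$ such that, for $\varepsilon\le\varepsilon_0$ and each bias in the interval, there is a well $k$ with the following properties.

(a) Every solution of Eqs.~(\ref{ampere})--(\ref{bias}) starting in ${\cal C}_k$ returns to ${\cal C}_k$ after a time $R$ with
\begin{equation}
\Big|\frac RL-T(\phi)\Big|\le C\varepsilon,\qquad
\Big|\frac1L\int_0^RI\,dt-Q(\phi)\Big|\le C\varepsilon .\label{main}
\end{equation}
For $0\le t\le R$ it satisfies $N^{-1}\sum_i|E_i(t)-\bar E(i/N,t/L)|\le C\varepsilon$. It therefore repeats the cycle forever.

(b) At least one of these solutions is exactly periodic, with least period $R$.

(c) The solution starting from the uniform field $E_i=\phi$ enters ${\cal C}_k$ within a time $CL$. So does every solution starting in a set ${\cal C}_j$ with $0\le\psi-x_j/L\le\delta_0$.}

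\subsection{Shape of the tuning curve}

\subsubsection{Upper part of the plateau}

For $\phi\ge\phi_d$, Eq.~(\ref{period}) becomes
\begin{equation}
T=(1-\phi)\,T_1,\qquad T_1=\int_0^1\frac{\Delta}{P}\,du .\label{linear}
\end{equation}
The charge $Q$ is also proportional to $1-\phi$. Thus the period is linear in the voltage, and the mean current $Q/T$ does not depend on it.

\subsubsection{Lower part of the plateau}

Write $T=\psi\,\Theta(r)$ with $r=\phi/\psi$. Using $r=u_e\Delta(u_e)$ and $du_e/dr=P/(\Delta W)$, we find
\[
\Theta'(r)=\int_{u_e}^1\frac{du}{u^2U(u)}-\frac{1-u_e}{u_eU(u_e)}
=\int_{u_e}^1\Big[\frac1{U(u)}-\frac1{U(u_e)}\Big]\frac{du}{u^2}.
\]
Because $1/U$ is increasing, $\Theta'$ decreases strictly with $u_e$, and it vanishes at $u_e=1$. Since $d^2T/d\phi^2=\Theta''/\psi^3$, the period is a continuously differentiable, concave function on the whole plateau. It is strictly concave below $\phi_d$.

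For small bias, $u_e=\phi+O(\phi^2)$ and $1/U=1+|v'(0^+)|u/2+O(u^2)$, so that
\begin{equation}
T=1+\tfrac12|v'(0^+)|\,\phi\ln(1/\phi)+O(\phi).\label{small}
\end{equation}
The slope of $T$ is thus positive near $\phi=0$ and negative at $\phi_d$. {\em For every falling branch, the limiting frequency has exactly one minimum, which lies below $\phi_d$.} The initial decrease has a simple cause. A larger bias raises the field $\phi/(1-y_1)$ in front of the new wall, and at first the resulting slowdown outweighs the shorter path.

\section{Proof: the stages of one cycle}

The letter $C$ denotes constants that depend only on $v$ in $[0,1]$ and on the bias interval. The numbers $\varepsilon_0$ and $\delta_0$ are chosen last. We use freely that $\nu$, $1/K$, and $1/L$ are at most $\varepsilon$.

\subsection{Bounds on the fields and the current}\label{sec:bounds}

Define $e_\infty<0$ by $v(e_\infty)=v_m$. Let $e_1<\dots<e_N<e_\infty$ be a stationary contact layer carrying the current $v_m$:
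\[
(1+c)v(e_1)=v_m,\qquad v(e_i)\,[1+(e_i-e_{i-1})/\nu]=v_m .
\]
Each $e_i$ exists by the intermediate value theorem. Put $A=12/\psi$ and define $E_+>1$ by $v(E_+)=1+A/L$. The set $\Omega$ consists of the profiles that obey Eq.~(\ref{bias}) and
\[
E_i\ge e_i,\qquad E_1\le\dots\le E_N\le E_+ .
\]
In $\Omega$ we have $-1/K\le E_i\le1+2/K$, $v_m/2\le v(E_i)\le2$, and $n_i\ge1$.

\medskip\noindent{\bf Lemma 1.} {\em Solutions starting in $\Omega$ stay in $\Omega$, and there}
\begin{equation}
v_m\le I\le1+\frac{A-bB}{L},\qquad B=\nu\sum_{0\le E_i\le1}E_i .\label{current}
\end{equation}

{\em Proof.} Write $NI=\sum v(E_i)+\sum v(E_i)(n_i-1)$. The second sum is at most $2(1+2/\nu)\le6N/L$. By Eq.~(\ref{bias}), at most $(\phi+1/K)N\le(1-\psi/2)N$ fields exceed $1$. Together with $v(E)\le1-bE$ on $[0,1]$, this gives the upper bound.

The lower bound is immediate if $E_1\ge e_\infty$. Otherwise $E_N-E_1\ge\phi$, and the second sum is at least $v_m\phi/(2\nu)$. Moreover $v(E_i)\ge v(e_i)$, and the definition of the $e_i$ gives $\sum[v_m-v(e_i)]\le v_m[1+1/(K\nu)]$. Hence $L(I-v_m)\ge v_m(\phi/2-\nu-1/K)>0$.

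The Lipschitz vector field does not point outward on any face of the polytope $\Omega$, which is therefore invariant. Indeed, $E_{i+1}=E_i$ gives $\dot E_{i+1}-\dot E_i=v(E_i)(n_i-1)\ge0$, as in Ref.~\cite{Wacker}. Next, $E_i=e_i$ gives $\dot E_i\ge I-v_m\ge0$. Finally, $E_N=E_+$ gives $\dot E_N\le I-v(E_+)\le0$. \hfill$\square$

\medskip
We call a solution of $\dot u=I(t)-v(u)$ a {\em uniform solution}. It stays in $[e_1,E_+]$ if it starts there. Since $n_i\ge1$, an inequality $E_i\le u$ persists in time. An inequality $E_i\le0$ persists as long as $I<1$.

A wide domain on the NDV branch keeps the current below the peak. Let $C_3=2+A/(bp)$, and suppose that $C_3\varepsilon\le u\le1-2\varepsilon$. Then Eq.~(\ref{current}) shows that
\begin{equation}
I<1\quad\text{if }|E_i-u|\le\varepsilon\text{ on wells of total length at least }pL.\label{below}
\end{equation}

We also need two bounds on the harmonic mean. For $0\le u\le1$ and $E\in[e_1,E_+]$,
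\begin{equation}
H(E,u)\le U(u)+\frac CK\quad(E<u),\qquad H(u,E)\ge W(u)-\frac CK\quad(E>u).\label{means}
\end{equation}
For $E\in[0,1]$ they hold because $v$ decreases. For $E<0$ we have $H(E,u)\le(u+|E|)/(G(u)+|E|)$. This exceeds $U(u)$ by at most $|E|[G(u)-u]/G(u)^2\le C|E|$. For $E>1$ put $g=G(1)-G(u)$. Using $v\ge v_m$ in the same way, we get $W(u)-H(u,E)\le(E-1)[(1-u)/v_m-g]/g^2\le C(E-1)$.

\subsection{Bounds on the wall velocities}

To control a domain on the NDV branch we use exponentially weighted sums. They combine the $L^1$ estimates for conservation laws \cite{Kruzhkov} with the weights used in the stability theory of fronts \cite{Sattinger}. For a field level $z\in[e_1,E_+]$ and a position $X$, let
\begin{align*}
M_-[z,X]&=\nu\sum_ie^{\lambda(x_i-X)}\,[G(z)-G(E_i)]_+,\\
M_+[z,X]&=\nu\sum_ie^{\lambda(X-x_i)}\,[G(E_i)-G(z)]_+,
\end{align*}
where $[a]_+=\max(a,0)$.

\medskip\noindent{\bf Lemma 2.} {\em There are constants $C_1$, $C_2$ such that the following holds for Lipschitz functions $z(t)$, $X(t)$ with $|\dot X|\le3$.

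(a) The inequality $M_-[z,X]\le C_2$ persists as long as $X\ge0$, $\dot z\le I-v(z)$, and $H(E_i,z)\le\dot X-C_1/\lambda$ for all wells with $x_i\ge X$ and $E_i<z$.

(b) The inequality $M_+[z,X]\le C_2$ persists as long as $E_1\le z$, $\dot z\ge I-v(z)$, and $H(z,E_i)\ge\dot X+C_1/\lambda$ for all wells with $x_i\le X$ and $E_i>z$.}

\medskip
{\em Proof.} For $i\ge2$, dividing Eq.~(\ref{ampere}) by $v(E_i)$ gives
\[
\frac{d}{dt}G(E_i)=\frac{I}{v(E_i)}-1-\frac{E_i-E_{i-1}}{\nu}.
\]
The derivative of $1/v$ is bounded above independently of $K$, because it is negative on the rising branches.

In case (a), put $q_i=[G(z)-G(E_i)]_+$ and $g_i=[z-E_i]_+=H_iq_i$, where $H_i=H(E_i,z)$. For almost all $t$,
\begin{equation}
\dot q_i\le\frac{g_{i-1}-g_i}{\nu}+Cq_i .\label{kato}
\end{equation}
This includes $i=1$ if we set $g_0=g_1+c\nu$. Multiply by $\nu\omega_i$, with $\omega_i=e^{\lambda(x_i-X)}$, and sum by parts. Since $\lambda^2\nu\le1$, we have $(e^{\lambda\nu}-1)/\nu\le\lambda+1$. Therefore
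\[
\dot M_-\le\omega_1g_0+C_0M_-+\lambda\nu\sum_i\omega_i(H_i-\dot X)q_i
\]
with a constant $C_0$. The boundary term is bounded because $X\ge0$. The wells with $x_i<X$ contribute at most $C$, because $\lambda\nu\sum_{x_i<X}\omega_i\le2$. For the other wells we use the hypothesis with $C_1=C_0+1$. The result is $\dot M_-\le C-M_-$, which proves (a).

In case (b), put $q_i=[G(E_i)-G(z)]_+$ and $g_i=[E_i-z]_+=H_iq_i$. Equation (\ref{kato}) holds again, now with $g_0=g_1=0$. With $\omega_i=e^{\lambda(X-x_i)}$ and $(1-e^{-\lambda\nu})/\nu\ge\lambda-1$, summation by parts gives
\[
\dot M_+\le C_0M_++\lambda\nu\sum_i\omega_i(\dot X-H_i)q_i\le C-M_+ .
\]
This proves (b). \hfill$\square$

\medskip
We write ``$E\succeq z$ beyond $X$'' for $M_-[z,X]\le C_2$, and ``$E\preceq z$ before $X$'' for $M_+[z,X]\le C_2$. Each statement holds if the ordinary inequality holds on the corresponding side of $X$. Conversely,
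\begin{equation}
\begin{aligned}
E\succeq z\text{ beyond }X\ge0&\ \Rightarrow\ E_i\ge z-\varepsilon\ \text{ for }x_i\ge X+2,\\
E\preceq z\text{ before }X&\ \Rightarrow\ E_i\le z+\varepsilon\ \text{ for }x_i\le\min(X,L)-2 .
\end{aligned}\label{point}
\end{equation}
To see this, note that the profile is monotone. A unit interval next to $x_i$ contains at least $1/\nu$ wells with $q\ge q_i$ and weight at least $e^\lambda$. Thus $g_i\le2C_2e^{-\lambda}\le\varepsilon$.

The level $z$ will be a uniform solution, the constant $1$ in (a), or the constant $0$ in (b). The constant $1$ is allowed because $I\ge v_m$. The constant $0$ is allowed while $I<1$ and $E_1\le0$. Since $v_m/2\le H\le2$, the speeds $\dot X=3$ in (a) and $\dot X=v_m/4$ in (b) always satisfy the conditions on $H$.

\subsection{Creation of the new wall}

Let the solution start in ${\cal C}_j$, with $\delta=\psi-x_j/L\in[0,\delta_0]$. Let $u$ be the uniform solution with $u(0)=E_j(0)$, so that $E_1\le u$ at all times. The flatness condition gives $M_-[u,0]\le C/\lambda$ at $t=0$. By Lemma 2, for all $t\ge0$,
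\begin{equation}
E\succeq u\text{ beyond }3t,\qquad E\preceq u\text{ before }x_j+v_mt/4 .\label{crude}
\end{equation}
Put $X=\min(x_j+v_mt/4,L)$. The second statement and the bias condition give $\phi L\le uX+L-X+C\varepsilon L$. Hence
\begin{equation}
u(t)\ge\min\Big(\frac{v_mt}{4L}-\delta,\ \phi\Big)-C\varepsilon\label{lift}
\end{equation}
whenever the right side is positive. We choose $t_0=C_*(\delta+\varepsilon)L$, with $C_*$ so large that $u\ge C_3\varepsilon$ for all $t\ge t_0/2$.

As long as $I<1$ we have $u\le0$. There is therefore a first time $t_a<t_0/2$ with $I\ge1$. At that time $B\le A/b$ by Eq.~(\ref{current}). The bias condition then forces $E_i>1$ for $x_i>(\psi+C\varepsilon)L$. Consequently, for $t\ge t_a$,
\begin{equation}
E\succeq1\text{ beyond }(\psi+C\varepsilon)L+3t .\label{high}
\end{equation}
Inserting this and the first statement of Eq.~(\ref{crude}) in the bias condition, we find $u\le C(\delta+\varepsilon)$ on $[0,t_0]$.

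On $[t_0/2,t_0]$, Eqs.~(\ref{crude}), (\ref{point}), and (\ref{below}) now give $I<1$. On this interval, as long as $E_1>0$,
\[
\frac{d}{dt}(u-E_1)=(1+c)v(E_1)-v(u)\ge cv_m+b(u-E_1).
\]
This cannot last longer than $b^{-1}\ln[1+b/(cv_m)]\le C\varepsilon L$, since $u-E_1$ would exceed $1$. For $C_*$ large we conclude that $E_1(t_0)\le0$.

\subsection{Motion of the two walls}

For $t\ge t_0$ define
\[
Y_1=\int_{t_0}^tU(u)\,dt',\qquad Y_2=\psi L+\int_{t_0}^tW(u)\,dt' .
\]
Let $t_*$ be the first time at which either $u=1-2\varepsilon$ or $\min(Y_2,L)-Y_1=2pL$. Since $\dot Y_1\ge v_m$, we have $t_*-t_0\le L/v_m$. Set
\[
\gamma(t)=C_4[(\delta+\varepsilon)L+\varepsilon(t-t_0)]\le C(\delta+\varepsilon)L .
\]
For $C_4$ large, the following four statements hold on $[t_0,t_*]$:
\begin{itemize}
\item[(i)] $E\succeq u$ beyond $Y_1+\gamma$;
\item[(ii)] $E\preceq u$ before $Y_2-\gamma$;
\item[(iii)] $E\preceq0$ before $Y_1-\gamma$;
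\item[(iv)] $E\succeq1$ beyond $Y_2+\gamma$.
\end{itemize}
They hold at $t_0$ by Eqs.~(\ref{crude}) and (\ref{high}), statement (iii) being trivial there. Statements (i) and (ii) persist by Lemma 2 and Eq.~(\ref{means}). They leave a domain of length at least $pL$ in which $|E_i-u|\le\varepsilon$. Thus $I<1$ and $E_1\le0$ on $[t_0,t_*]$.

For (iii), the wells with $x_i\le Y_1-\gamma$ have $E_i\le u+\varepsilon$ by (ii). Those with $E_i>0$ therefore satisfy $H(0,E_i)\ge U(u)-C\varepsilon$, and Lemma 2(b) applies. For (iv), the wells with $x_i\ge Y_2+\gamma$ have $E_i\ge u-\varepsilon$ by (i). Those with $E_i<1$ satisfy $H(E_i,1)\le W(u)+C\varepsilon$, and Lemma 2(a) applies.

By Eq.~(\ref{point}), the profile differs on average by $O(\delta+\varepsilon)$ from one with three domains $0$, $u$, $1$ and walls at $Y_1$, $Y_2$. The bias condition then gives
\[
u=\frac{\min(Y_2,L)-\psi L}{\min(Y_2,L)-Y_1}+O(\delta+\varepsilon).
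\]
So $Y_1/L$ and $Y_2/L$ solve Eq.~(\ref{walls}) up to errors $O(\delta+\varepsilon)$ in the equations and in the initial values.

Extend $U$ and $W$ as constants beyond $u=1$. By Eq.~(\ref{width}), the solution of Eq.~(\ref{walls}) continues a fixed time past $T$, with $\hat y-y_1\ge3p$ and with $d\bar u/ds$ bounded below by a positive constant. The right sides of Eq.~(\ref{walls}) are Lipschitz for $\hat y-y_1\ge2p$. Gronwall's inequality yields
\begin{equation}
|Y_1/L-y_1|+|Y_2/L-y_2|+|u-\bar u|\le C(\delta+\varepsilon),\label{track}
\end{equation}
where $y_1$, $y_2$, $\bar u$ are taken at $s=t/L$. The width therefore never falls to $2pL$. The stage ends with $u(t_*)=1-2\varepsilon$, and $|t_*/L-T|\le C(\delta+\varepsilon)$.

\subsection{Sharpening of the new wall}

So far the errors could grow from one cycle to the next. We now show that the new wall becomes sharp, with a width independent of $\delta$. The reason is that the wall moves faster than small perturbations of the domain in front of it, and overtakes them.

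Let $\mu=[U(1)-v_m]/4>0$, and fix $\eta\in(0,1/3)$ with $v(1-2\eta)\le v_m+\mu$. By Eq.~(\ref{track}) there is a constant $\kappa>0$ such that $u\ge1-\eta$ on $[t_2,t_*]$, where $t_2=t_*-2\kappa L\ge t_0$. Let $Z(t)$ be the position of the last well with $E_i\le0$. It is nondecreasing on $[t_0,t_*]$. By (i) it remains a distance of order $L$ from the receiving contact.

First, let $\tau=b^{-1}\ln(1/\eta)$. For $t_2\le t\le t_*-\tau$,
\begin{equation}
E_i(t)\le u(t)-\eta\quad\Rightarrow\quad E_i(t+\tau)\le0 .\label{absorb}
\end{equation}
Indeed, $d(u-E_i)/dt\ge b(u-E_i)$ as long as $E_i>0$, so $u-E_i$ would otherwise reach $1$.

Second, for $t_2\le t'\le t\le t_*$,
\begin{equation}
Z(t)\ge Z(t')+(v_m+3\mu)(t-t')-C .\label{advance}
\end{equation}
This is trivial if $t-t'<\tau$. Otherwise we use $H(0,E)\ge U(1)-C/K$ for $E>0$, which is Eq.~(\ref{means}) with $u=0$. It allows us to apply Lemma 2(b) with $z=0$ and with $X$ moving from $Z(t')$ at speed $v_m+3\mu$. We do so up to the time $t-\tau$, and then use Eqs.~(\ref{point}) and (\ref{absorb}).

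Third, fix $t\in[t_*-\kappa L,t_*]$. For $t_2\le t'\le t-\tau$ put
\[
X(t')=Z(t)+\ell-(v_m+2\mu)(t-t') .
\]
If the constant $\ell$ is large enough, Eq.~(\ref{advance}) gives
\[
X(t')>Z(t'+\tau)+\mu(t-t') .
\]
By Eq.~(\ref{absorb}), every well with $x_i\ge X(t')$ then has $E_i(t')>u-\eta\ge1-2\eta$. If also $E_i<u$, it satisfies $H(E_i,u)\le v_m+\mu$, as Lemma 2(a) requires.

It remains to check the initial time. Statement (iii) and Eq.~(\ref{absorb}) give $Z(t_2+\tau)\ge Y_1-\gamma-3$, with $Y_1$ and $\gamma$ taken at $t_2$. Since $\mu\kappa L\ge2\gamma+3$ for small $\delta_0$ and $\varepsilon_0$, we obtain $X(t_2)\ge Y_1+\gamma$. By (i), $E\succeq u$ beyond $X(t_2)$. We apply Lemma 2(a) up to $t-\tau$, and then continue at speed $3$ up to $t$. The result is
\begin{equation}
E\succeq u\text{ beyond }Z(t)+C,\qquad t_*-\kappa L\le t\le t_*,\label{sharp}
\end{equation}
with $C$ independent of $\delta$.

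At $t=t_*$ this and the bias condition give
\[
\psi L=\nu\sum_i(1-E_i)\le(1+1/K)(Z+C)+3\varepsilon L .
\]
Hence
\begin{equation}
Z(t_*)\ge(\psi-C\varepsilon)L .\label{reset}
\end{equation}
The initial error $\delta$ has dropped out.

\subsection{Completion of the cycle}

Let $k$ be the last well with $x_k\le(\psi-\Lambda\varepsilon)L$, where $\Lambda$ is a large constant. Let $t_1$ be the first time after $t_0$ with $E_k\le0$. By Eq.~(\ref{reset}), $t_1\le t_*$. By (i), $E_k>0$ as long as $Y_1+\gamma+2\le x_k$. Since $y_1(T)=\psi$ and $dy_1/ds\ge v_m$, Eq.~(\ref{track}) gives
\begin{equation}
|t_1/L-T|\le C(\delta+\Lambda\varepsilon).\label{hit}
\end{equation}
In particular $t_1>t_*-\kappa L$. Before $t_1$ we have $Z<x_k$. By Eq.~(\ref{sharp}) and continuity, $E\succeq u$ beyond $x_k+C$ at the time $t_1$.

We now wait an additional time $\sigma=2L/\lambda\le2\varepsilon L$. During this time, Lemma 2(a) with speed $3$ gives $E_i\ge u-\varepsilon$ for $x_i\ge x_k+C\varepsilon L$. By Eq.~(\ref{lift}), $u-\varepsilon$ is at least a positive constant $u_0$. Moreover $E_i\le1$ for $x_i\le(\psi-\varepsilon)L$, because at most $(\phi+1/K)N$ fields exceed $1$. Thus $B\ge u_0(\Lambda-C)\varepsilon L$. We fix $\Lambda$ so that $u_0(\Lambda-C)>A/b$. Then $I<1$ on $[t_1,t_1+\sigma]$ by Eq.~(\ref{current}).

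Let $z$ be the uniform solution with $z(t_1)=0$. On this interval $E_i\le z\le0$ for $i\le k$. The differences $w_i=z-E_i$ lie in $[0,1/K]$ and do not increase with $i$. They obey
\[
\dot w_i\le-Kw_i+\frac{w_{i-1}-w_i}{\nu},\qquad2\le i\le k .
\]
Comparison with an exact solution of this linear system gives
\[
w_i\le K^{-1}\big[(1+K\nu)^{1-i}+e^{-K(t-t_1)}\big].
\]
Now $1+K\nu\ge1+\lambda^2\nu\ge e^{2\lambda\nu}$ for $\lambda\ge4$, and $K\sigma\ge2\lambda L$. At the time $R=t_1+\sigma$ we therefore have
\[
E_k-E_i\le w_i\le3K^{-1}e^{-2\lambda x_i}\le e^{-2\lambda x_i}.
\]
The profile is in ${\cal C}_k$, which proves the second statement of (c).

For $j=k$ we have $\delta\le(\Lambda+1)\varepsilon$, and Eq.~(\ref{hit}) gives the first bound in Eq.~(\ref{main}). The second follows from $I=\dot u+v(u)$ and Eq.~(\ref{track}). The bound on the profile was obtained above for $t_0\le t\le t_1$. The two remaining intervals have length $O(\varepsilon L)$. In them $E_i\le C\varepsilon$ for $x_i\le(\psi-C\varepsilon)L$, so the bias condition keeps the profile within $O(\varepsilon)$ of the step on average. This proves (a).

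The crossing at $t_1$ is transversal, because $\dot E_k=I-n_k<0$ there. Hence $R$ depends continuously on the initial profile, and $E(0)\mapsto E(R)$ maps the compact convex set ${\cal C}_k$ continuously into itself. Brouwer's theorem provides a fixed point. For the corresponding periodic solution $E_k(0)\le0$, whereas $E_k>0$ on $[t_0,t_1)$, an interval longer than $R/2$. So $R$ is its least period, which proves (b).

Finally, let $E_i(0)=u(0)=\phi$. Then $E_i\le u$ for all $i$ and $t$. It follows that $u\ge\phi$, which replaces Eq.~(\ref{lift}), and that $M_+[u,X]=0$ for every $X$. The first statement of Eq.~(\ref{crude}) gives $u\le\phi+C(\varepsilon+t/L)$ for small $t/L$. As before, $I<1$ and $E_1\le0$ at $t_0=C_*\varepsilon L$. The rest of the argument applies with $\delta=0$ and $Y_2(t_0)=L$, statement (iv) being trivial. One uses the solution of Eq.~(\ref{walls}) with $y_2(0)=1$, whose width is at least $\phi$, and its duration in place of $T$. This completes the proof of the theorem.

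\section{Consequences for a voltage-controlled oscillator}

In physical units the frequency is $f=v_M/[NdT(\phi)]$, with a relative error $O(\varepsilon)$. Above the critical bias, Eq.~(\ref{linear}) gives
\begin{equation}
f=\frac{v_M(F_m-F_M)}{T_1\,(NdF_m-\Phi)},\label{device}
\end{equation}
where $\Phi$ is the applied voltage. The doping does not appear, and the shape of the NDV branch enters only through the number $T_1$. The theorem is uniform on closed bias intervals, and $T\to0$ as $\phi\to1$. Any prescribed tuning ratio is therefore reached on one plateau of one sample if $\varepsilon$ is small enough.

As an example, let $1/v=1+(\rho-1)E$ on $[0,1]$, where $\rho$ is the peak-to-valley ratio. With $m=1/v(u)$ we have $U=2/(1+m)$, $W=2/(\rho+m)$, $P=mUW$, and $\Delta=m^{-1/2}$. This gives
\[
\phi_d=\frac1{1+\sqrt\rho},\qquad T_1=\frac23\,\frac{1+\sqrt\rho+\rho}{1+\sqrt\rho},\qquad
\frac QT=\frac1{\sqrt\rho}\quad(\phi\ge\phi_d).
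\]
For $\rho=9$, the limiting frequency at $\phi_d=1/4$ is $8/13$ of its low-bias value. It grows by a factor of $15$ between $\phi_d$ and $\phi=0.95$, while the mean current stays at one third of the peak current.

Two estimates of Ref.~\cite{Kastrup} can now be made precise:
\begin{itemize}
\item Without the formation time, the period estimate reads $T=(1-\phi)/v_{mon}$ in our units. We find $v_{mon}=1/\Theta(r)$, which falls from $1$ at zero bias to $1/T_1$ at $\phi_d$. This variation is strong enough to make the frequency decrease at low bias, however long the SL is.

\item The frequency was estimated from the mean current density $J$ as $J/(eN_DNd)$. Equation (\ref{main}) gives instead
\[
f=\frac{J}{eN_DNd\,Q(\phi)}\,[1+O(\varepsilon)] .
\]
Since $v(u)<U(u)$ for $u>0$, we have $Q<\int_0^TU\,ds=1-\phi$. In the present limit the earlier estimate is thus too low by a factor greater than $1/(1-\phi)$.
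\end{itemize}

A minimum followed by a rise was measured in the sample of Ref.~\cite{Kastrup} with the thinnest barriers. We regard this agreement as qualitative only. The constants in the theorem have not been optimized, and we do not claim that samples with 40 or 50 periods lie in its range. Simulations of such samples show other tuning curves as well \cite{Sanchez}.

\section{Summary and conclusions}

We have proved that the discrete drift model has periodic monopole-recycling solutions when the SL is long and weakly doped and the rising branches of the velocity curve are steep. The oscillatory regime is reached from a uniform field, and the period obeys Eq.~(\ref{period}) with an error $O(\varepsilon)$ in units of the transit time. The limiting period is concave in the voltage. Both directions of tuning therefore arise from wall motion alone, and over more than half of the plateau the frequency follows the simple law (\ref{device}).

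The proof does not show that the periodic solution is unique or asymptotically stable. It shows that all solutions in ${\cal C}_k$ repeat the same cycle to within $O(\varepsilon)$ in each period. Rounded extrema of the velocity curve, depleting contacts ($c<0$), and the immediate ends of the plateau are not covered.

\end{document}
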